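# The Gerhardus–Jockers duality in all ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerhardus and Jockers proposed a duality between two-dimensional symplectic gauge theories which pairs up Calabi–Yau varieties of dimension $2kk'-1$, for all $k,k'\ge1$. We prove that the two members of every pair have equivalent crepant categorical resolutions. This extends the threefold case, due to Kapustka, Rampazzo and Samal, and gives a pair of smooth Calabi–Yau fivefolds that are derived equivalent but not birational. The main step is a window theorem for the non-commutative resolution of a Pfaffian cone, under a grading with weights of both signs.

## 1. Introduction

Miura [Mi] found a Calabi–Yau threefold of degree 33 inside a Schubert variety of the Cayley plane, and conjectured from its Picard–Fuchs equation that it has a non-trivial Fourier–Mukai partner. Galkin described the threefold in terms of a skew form and a vector in its kernel, and proposed a partner of the same shape. Gerhardus and Jockers [GJ] then placed this pair in a two-parameter series of gauged linear sigma models. They proposed a duality for the whole series, under which the two phases of each model should have the same category of B-branes.

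For the threefolds this prediction is a derived equivalence, which Kapustka, Rampazzo and Samal [KRS] recently proved using a gauged linear sigma model. As far as we know, no case of higher dimension has been settled. There are two obstacles:

* Most of the varieties are singular, so their categories of B-branes should be categorical resolutions.
* The gauge-invariant functions have charges of both signs, so the usual windows for Pfaffian varieties do not apply.

In this paper we prove the prediction for the whole series. We work over $\mathbb C$.

### 1.1. The Calabi–Yau varieties

Fix $k,k'\geq1$, put $h=k+k'$, and let $V$ be a vector space of dimension $n=2h$. Let $E=\wedge^2V\oplus V^\vee$, and define
$$\Sigma_k(V)=\{[\xi,\varphi]\;:\;\operatorname{rank}\xi\le 2k,\ \ \xi(\varphi,-)=0\}\ \subset\ \mathbb P(E).$$
This has finitely many $\mathrm{GL}(V)$-orbits, determined by the rank of $\xi$ and by whether $\varphi$ vanishes. Choose a subspace $L\subset E^\vee$ of dimension $k(n-3)+n$, so that $L^\perp\subset E$ has dimension $k'(n-3)+n$. The varieties of [GJ] are
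$$X=\Sigma_k(V)\cap\mathbb P(L^\perp),\qquad Y=\Sigma_{k'}(V^\vee)\cap\mathbb P(L).$$

**Assumption 1.1.** The subspace $L$ is general. In particular both linear spaces are transverse to all the orbits, and the projections $L\to V$ and $L^\perp\to V^\vee$ are surjective.

Then $X$ and $Y$ have dimension $2kk'-1$. The locus $X^\circ\subset X$ where $\xi$ has rank $2k$ is smooth, open and dense.

In the spirit of [Ku], a *crepant categorical resolution* of $X$ will mean a smooth and proper $X$-linear dg-category with Serre functor $[\dim X]$, together with a fully faithful $X$-linear functor from $\operatorname{Perf}(X)$ that is an equivalence over $X^\circ$.

**Theorem 1.2.** *For all $k,k'\ge1$ there are crepant categorical resolutions $\widetilde D(X)$ and $\widetilde D(Y)$, given by the same construction, and an equivalence*
$$\widetilde D(X)\cong\widetilde D(Y).$$

If $k=1$ then $X=X^\circ$, and $Y$ is a linear section of a Huneke–Ulrich variety (see [SSY]). So the derived category of the manifold $X$ resolves $Y$. For $n=6$ we recover the equivalence of [KRS], and the next case is also commutative on both sides.

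**Corollary 1.3.** *For $(k,k')=(1,3)$, the varieties $X\subset\mathrm{Gr}(2,8)$ and $Y\subset\mathbb P^{12}$ are smooth Calabi–Yau fivefolds of degrees 306 and 85. They are derived equivalent and not birational.*

### 1.2. The gauge theory

Let $S$ be a symplectic vector space of dimension $2k$, and let $\Gamma=\mathrm{GSp}(S)\times\mathbb G_m$. Write $\chi$ for the similitude character, and $\kappa$ for the standard character of the second factor, which plays the role of R-charge. These generate the characters of the torus $T=\Gamma/\mathrm{Sp}(S)$. Put $N=V\oplus\chi^2\kappa$. The fields are
$$(x,q)\in\operatorname{Hom}(S,N),\qquad\varphi\in V^\vee\otimes\chi^{-1},\qquad y\in L\otimes\chi\kappa .$$
Pushing the symplectic bivector forward along $(x,q)$ gives the basic $\mathrm{Sp}(S)$-invariants
$$\mu=(\xi,m)\in\wedge^2V\oplus V .$$
We set $z=(\xi,\varphi)\in E$, and take the superpotential
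$$W=\langle y,z\rangle-\langle\varphi,m\rangle,$$
which has weight $\kappa$. The word *degree* refers to the grading by the centre of $\mathrm{GSp}(S)$, normalized so that the coordinates have
$$\deg x=1,\qquad\deg q=-3,\qquad\deg\xi=\deg\varphi=2,\qquad\deg m=\deg y=-2 .$$

### 1.3. Plan of the proof

In Section 2 we attach to these data a category $\mathcal T$ of matrix factorizations. Exchanging $(k,V,L)$ with $(k',V^\vee,L^\perp)$ gives a second model, whose ingredients carry primes. The equivalence is a composition
$$\widetilde D(X):=\mathcal T|_{z\ne0}\ \xrightarrow{\ \sim\ }\ \mathcal T|_{y\neq0}\ \xrightarrow{\ \sim\ }\ \mathcal T'|_{z'\ne0}=:\widetilde D(Y).$$
Section 3 relates the two ends to $X$ and $Y$ by Knörrer periodicity. Section 4 constructs the first arrow, and contains the new arguments. Section 5 deduces the second arrow from Hori duality [Ho], in the form proved by Rennemo and Segal [RS].

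**Remark 1.4.** Comparing phases by windows is due, in the mathematical literature, to Segal [Se]. Describing a strongly coupled phase by matrix factorizations built from a restricted set of bundles is a technique of Addington, Donovan and Segal [ADS], developed further in [RS]. The bundles themselves come from Špenko and Van den Bergh [SV].

## 2. Branes for symplectic gauge groups

### 2.1. Modules of covariants

In this subsection $N$ is any vector space of dimension $d>2k$. We label the irreducible representations $S_\alpha$ of $\mathrm{Sp}(S)$ by sets of positive integers $\alpha=\{a_1>\dots>a_k\}$, the highest weight being $(a_1-k,\dots,a_k-1)$. The *height* of $\alpha$ is $\operatorname{ht}\alpha=a_1$. We also write $S_\alpha$ for the associated bundle on $\operatorname{Hom}(S,N)$.

The invariant ring $R_k(N)$ is the coordinate ring of the bivectors of rank at most $2k$. Over it we have the modules
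$$M_k(\alpha,\beta)=\big(\mathbb C[\operatorname{Hom}(S,N)]\otimes S_\alpha\otimes S_\beta\big)^{\mathrm{Sp}(S)} .$$
We use two known facts.

* **(F1)** $R_k(N)$ is a normal Gorenstein domain, with canonical module $R_k(N)\otimes(\det N^\vee)^{2k}$ (see [KL], [SV]).
* **(F2)** The modules $M_k(\alpha,\beta)$ and $M_k(\beta,\alpha)$ are reflexive, and dual to each other under the trace pairing. They are maximal Cohen–Macaulay if $\operatorname{ht}\alpha+\operatorname{ht}\beta<d$. The last statement is Van den Bergh's criterion for strongly critical weights [VdB], [SV, §4.4].

Let $\widetilde Z$ be the variety of pairs $(\lambda,x)$, where $\lambda\subset S$ is a line and $x\in\operatorname{Hom}(S,N)$ kills $\lambda$. For $b\in\mathbb Z$ and a label $\beta'$ of $\mathrm{Sp}(2k-2)$, let $C(b,\beta')$ be the derived push-forward to $\operatorname{Hom}(S,N)$ of the bundle $\lambda^{k-b}\otimes(\lambda^\perp/\lambda)_{\beta'}$ on $\widetilde Z$.

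**Lemma 2.1.**

1. *$C(b,\beta')$ has a finite filtration whose pieces are shifts of*
$$\wedge^jN^\vee\otimes S_{\{|b-j|\}\cup\beta'},\qquad 0\le j\le d,$$
*where we omit those $j$ with $|b-j|\in\beta'\cup\{0\}$.*
2. *As a complex of $R_k(N)$-modules, $\operatorname{RHom}(S_\alpha,C(b,\beta'))$ has a finite filtration whose pieces are shifts of*
$$M_{k-1}(\alpha\setminus a,\beta')\otimes\operatorname{Sym}^{\pm a-b}N^\vee,\qquad a\in\alpha .$$
*Here negative symmetric powers are zero.*

*Proof.* By Borel–Weil–Bott, the cohomology of $\lambda^{k-e}\otimes(\lambda^\perp/\lambda)_\eta$ on $\mathbb P(S)$ vanishes if $|e|\in\eta\cup\{0\}$. Otherwise it is $S_{\{|e|\}\cup\eta}$ in a single degree. Applying this to the Koszul resolution of $\widetilde Z\subset\mathbb P(S)\times\operatorname{Hom}(S,N)$ gives (1).

For (2), filter $\operatorname{Sym}(N^\vee\otimes S/\lambda)$ with pieces
$$\operatorname{Sym}(N^\vee\otimes\lambda^\perp/\lambda)\otimes\operatorname{Sym}^jN^\vee\otimes\lambda^{-j}.$$
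The generators of $R_k(N)$ restrict to elements of the first factor, so this filtration is $R_k(N)$-linear. The representation $S_\alpha$ occurs in the cohomology exactly when $b+j=\pm a$ and $\eta=\alpha\setminus a$ for some $a\in\alpha$. ∎

Let $G_H=\bigoplus_{\operatorname{ht}\alpha\le H}S_\alpha$, and let $A_H(N)$ be its algebra of $\mathrm{Sp}(S)$-invariant endomorphisms.

**Corollary 2.2** ([SV]). *If $H\ge\lfloor d/2\rfloor$ then $A_H(N)$ has finite global dimension.*

*Proof.* Suppose $b=\operatorname{ht}\beta>H$. By Lemma 2.1, the complex $C(b,\beta\setminus b)$ is killed by $\operatorname{RHom}(G_H,-)$, and is built from one copy of $S_\beta$ and bundles of smaller height. By induction every module $\operatorname{Hom}(G_H,S_\beta)$ has finite projective dimension. The Koszul resolution of the origin then shows the same for the graded simple modules. ∎

### 2.2. Matrix factorizations

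Return to $N=V\oplus\chi^2\kappa$, and put $A=A_h(N)$. By (F2) and Corollary 2.2, this is a non-commutative crepant resolution of $R_k(N)$. We grade it by $T$, by extending each $S_\alpha$ to $\Gamma$.

Given further $\mathrm{Sp}(S)$-invariant variables $s$ and a non-zero superpotential $w$ of weight $\kappa$, let $\mathrm{MF}(A[s],w)$ be the category of $\Gamma$-equivariant matrix factorizations whose terms are sums of twists of the $S_\alpha$ with $\operatorname{ht}\alpha\le h$. Equivalently, their terms are $T$-graded projective $A[s]$-modules. All our categories are idempotent-completed. We define
$$\mathcal T=\mathrm{MF}(A[\varphi,y],W).$$
We need the following standard properties; see [Or], [EP] and [RS, §2].

1. $\mathrm{MF}(A[s],w)$ is the graded singularity category $D^b/\operatorname{Perf}$ of $A[s]/w$.

2. For a set $g$ of homogeneous $\mathrm{Sp}(S)$-invariant functions, $\mathrm{MF}|_{g\ne0}$ denotes the quotient by the objects on which $g$ acts nilpotently. It is the singularity category of the corresponding sheaf of algebras on $\{g\neq0\}$. Its morphisms are computed by Čech complexes, so it embeds in the matrix factorizations on the open substack $\{g\ne0\}$.

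3. Consider a functor between the perfect complexes over two (sheaves of) algebras of finite global dimension, linear over $[\mathbb A^1/\mathbb G_m]$ via $w$. It base-changes to the zero fibres [BFN]. There it preserves $\operatorname{Perf}$, and also $D^b$, since this consists of the objects with perfect push-forward. Hence such functors, and adjunctions and equivalences among them, pass to $\mathrm{MF}$.

4. The derivative of $w$ along an invariant vector field vanishes in Hochschild cohomology. In particular it acts as zero on every object.

5. Adding new variables $u_i,u_i'$ and replacing $w$ by $w+\sum u_iu'_i$ does not change the category. This Knörrer equivalence is linear over the old invariant functions.

## 3. Knörrer periodicity and the resolution of $X$

### 3.1. Integrating out $q$ and $y$

Consider the stack
$$\mathcal X=\big[\{(x,\varphi)\;:\;\varphi\circ x=0,\ \ 0\ne z\in L^\perp\}\,/\,\mathrm{GSp}(S)\big].$$
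The locus $\varphi\circ x=0$ is an integral complete intersection: it is smooth and irreducible of codimension $2k$ where $\varphi\ne0$, and $\varphi=0$ has codimension $n>2k$. Its quotient by $\mathrm{Sp}(S)$ is the cone over $\Sigma_k(V)$. Since $L$ is general, $\mathcal X$ is a complete intersection too, and it has a good moduli space $\pi\colon\mathcal X\to X$. This is an isomorphism over $X^\circ$, where $x$ is injective.

**Proposition 3.1.** *The category $\widetilde D(X)=\mathcal T|_{z\ne0}$ is an $X$-linear subcategory of $D^b(\mathcal X)$. The functor $\pi^*$ embeds $\operatorname{Perf}(X)$ into it, and is an equivalence over $X^\circ$.*

*Proof.* The function $W$ is linear in $(q,y)$, and its coefficients are the equations of $\mathcal X$. Derived Knörrer periodicity [Hi] says that in this situation the matrix factorizations on $\{z\ne0\}$ form a category equivalent to $D^b(\mathcal X)$.

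Under this equivalence $\pi^*\mathcal O(i)$ becomes a Koszul factorization, whose terms are twists of exterior powers of $S$. These have height at most $k+1\le h$, so $\pi^*\mathcal O(i)\in\widetilde D(X)$. The $\mathcal O(i)$ generate $\operatorname{Perf}(X)$, and twisting by them preserves $\widetilde D(X)$. Finally $\pi^*$ is fully faithful because $R\pi_*\mathcal O_{\mathcal X}=\mathcal O_X$. ∎

### 3.2. A smaller model

Let $P$ be the kernel of $L\to V$, so $\dim P=k(n-3)$. Choose a splitting, and write $y=p+(\omega_v,v)$ with $p\in P$ and $v\in V$. In the coordinates $u=v-m$ and $u'=\varphi+\langle\omega_{(-)},\xi\rangle$ we have
$$W=W_0+\langle u',u\rangle,\qquad W_0=\langle p+\omega_m,\xi\rangle .$$
So $\mathcal T\cong\mathrm{MF}(A[p],W_0)$. Since $u$ and $u'$ act as zero, we obtain
$$\mathcal T|_{z\ne0}\cong\mathrm{MF}(A[p],W_0)|_{\xi\ne0},\qquad\mathcal T|_{y\ne0}\cong\mathrm{MF}(A[p],W_0)|_{(p,m)\ne0}.\tag{3.1}$$

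**Lemma 3.2.** *At every critical point of $W_0$, either $\xi=0$ or $(p,m)=0$.*

*Proof.* The critical points of $W_0$ correspond to those of $W$. At such a point $z$ lies on the cone over $X$. The term $\langle\varphi,m\rangle$ is $\mathrm{GL}(V)$-invariant, so differentiating $W$ along the action on $(x,\varphi)$ shows that $y$ annihilates the tangent space to the orbit of $z$. It also annihilates $L^\perp$. If $z\ne0$ then transversality gives $y=0$, so $p=0$ and $m=v=0$. ∎

## 4. Windows

Let $\Lambda=R_k(N)[p]$, with degree zero part $\Lambda_0$. Let $Z_+$ and $Z_-$ be the quotients of the open sets $\{\xi\neq0\}$ and $\{(p,m)\ne0\}$ in $\operatorname{Spec}\Lambda$ by $\mathrm{GSp}(S)/\mathrm{Sp}(S)=\mathbb G_m$, which acts freely. Both are projective over $\operatorname{Spec}\Lambda_0$, and $A[p]$ defines sheaves of algebras $\mathcal A_\pm$ on them.

By (F1), the canonical module of $\Lambda$ is generated in degree
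$$2k(n-3)-2\dim P=0.\tag{4.1}$$
So $Z_\pm$ are Gorenstein with trivial canonical bundle. Everything below is also graded by $\kappa$, and generating sets are understood to include all twists by $\kappa$.

We write $S_\alpha(c)$ for the extensions of $S_\alpha$ to $\mathrm{GSp}(S)$, indexed so that maps $S_\alpha(c)\to S_\beta(c')$ have degree $c'-c$. The integer $c$ runs over one parity class, determined by $\alpha$. Define
$$f(a)=\min(n,\,2n-3a),\qquad F(\alpha)=\sum_{a\in\alpha}f(a),$$
and let $H$ be the largest integer less than $2n/3$. Then $H\ge h$, and $f(a)>0$ for $a\le H$. We consider the set of bundles
$$\mathcal P=\{S_\alpha(c)\;:\;\operatorname{ht}\alpha\le H,\ \ -F(\alpha)\le c<F(\alpha)\}.$$
Our window is the thick subcategory
$$\mathcal W=\big\langle\operatorname{Hom}(G_h,S_\alpha(c))\;:\;S_\alpha(c)\in\mathcal P\big\rangle\ \subset\ \operatorname{Perf}^T(A[p]).$$

**Proposition 4.1.** *The restriction functors $\mathcal W\to\operatorname{Perf}(\mathcal A_+)$ and $\mathcal W\to\operatorname{Perf}(\mathcal A_-)$ are both equivalences.*

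**Remark 4.2.** For $n\le6$ we have $H=h$, and the generators of $\mathcal W$ are projective. For $n\geq8$ we also use bundles of height greater than $h$. For instance, if $(k,n)=(1,8)$ then $\mathcal P$ contains $8,8,7,4,1$ twists of $\mathcal O,S,\dots,\operatorname{Sym}^4S$ respectively.

The proof rests on an estimate for local cohomology, which we establish first.

### 4.1. Local cohomology

In this subsection we discard $q$ and $p$, so all modules of covariants are taken on $\operatorname{Hom}(S,V)$. Let $\mathfrak m=(\xi)$, and let $t(\alpha,\beta)$ be the largest degree in which $R\Gamma_{\mathfrak m}M_k(\alpha,\beta)$ is non-zero. Put
$$\tau(a,b)=\begin{cases}-2n-|a-b|&\text{if }a+b<n,\\ -2n+a+b&\text{if }a+b\ge n.\end{cases}$$

**Lemma 4.3.** *For every $k<h$ we have*
$$t(\alpha,\beta)\le\max_\sigma\sum_{a\in\alpha}\tau(a,\sigma(a)),$$
*where $\sigma$ runs over the bijections $\alpha\to\beta$.*

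*Proof.* We induct on $k$, the case $k=0$ being trivial, and then on $\operatorname{ht}\alpha+\operatorname{ht}\beta$.

Suppose first that this sum is less than $n$. By (F1) and (F2), the local cohomology is a shift of the graded dual of $M_k(\beta,\alpha)(-2kn)$. Tensoring with $S$ changes one entry of a label by $\pm1$, so $M_k(\beta,\alpha)$ vanishes in degrees below $\sum|a_i-b_i|$. This gives the bound.

Otherwise, by symmetry, we may assume that $b=\operatorname{ht}\beta\ge h$. Let $\beta'=\beta\setminus b$. By Lemma 2.1(1), the complex $C=C(n-b,\beta')(n)$ is built from one copy of $S_\beta$ and copies of
$$S_{\{|b-j|\}\cup\beta'}(j),\qquad1\le j\le n.\tag{4.2}$$
Apply $R\Gamma_{\mathfrak m}\operatorname{RHom}(S_\alpha,-)$. It suffices to bound the contributions of $C$ and of the bundles (4.2).

By Lemma 2.1(2), each piece contributed by $C$ corresponds to some $a\in\alpha$ with $a+b\ge n$. It lives in degrees at most $t(\alpha\setminus a,\beta')+a+b-2n$. This obeys the bound, by induction on $k$.

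The bundles (4.2) have height less than $b$, unless $b=h$ and $j=n$. The exception is $S_\beta(n)$, which contributes only in degrees below $t(\alpha,\beta)$ and so can be ignored. For the others we use the second induction, together with the inequality
$$\tau(a,|b-j|)-j\le\tau(a,b).$$
If $a+b\ge n$ this holds because $|b-j|\le b$. If $a+b<n$ it is the triangle inequality. ∎

Define an involution of $\{1,\dots,H\}$ by setting $a^*=a$ for $a\le n/3$, and $a^*=n-a$ otherwise. We apply it to labels entry by entry.

**Lemma 4.4.** *For all $\alpha$ and $\beta$ we have $t(\alpha,\beta)\le-F(\alpha)-F(\beta)$. If both heights are at most $H$, then equality holds if and only if $\alpha=\beta^*$.*

*Proof.* We have $\tau(a,b)\le-f(a)-f(b)$. Indeed, for $a+b<n$ this follows from $f\le n$, and for $a+b\ge n$ it follows from $f(a)+f(b)\le4n-3(a+b)$. For $a,b\le H$, equality holds exactly when $a=b^*$. By Lemma 4.3, it remains to show that the bound is attained when $\alpha=\beta^*$.

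Weyl's character and integration formulas, with Andréief's identity, express the Hilbert series as a determinant:
$$\operatorname{Hilb}M_k(\alpha,\beta)=\det\big(\operatorname{Hilb}M_1(a,b)\big)_{a\in\alpha,\,b\in\beta}.$$
The expansion of a Hilbert series at infinity is the graded Euler characteristic of local cohomology. So the $(a,b)$ entry has degree at most $\tau(a,b)$.

We claim that it has degree exactly $\tau(a,b)$ when $a=b^*$. If $a=b\le n/3$, the first case of the previous proof gives a one-dimensional group in degree $-2n$. If $a+b=n$, with $b\ge h$ say, then $C$ contributes a one-dimensional group in degree $-n$, and the bundles (4.2) contribute only in lower degrees.

Hence for $\alpha=\beta^*$ exactly one term of the determinant reaches degree $-F(\alpha)-F(\beta)$. ∎

### 4.2. The two phases with no superpotential

We now restore $q$ and $p$, and prove Proposition 4.1 in a series of lemmas.

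**Lemma 4.5.** *If $c<F(\alpha)$ and $c'\ge-F(\beta)$, then $R\Gamma_{(\xi)}\operatorname{Hom}(S_\alpha(c),S_\beta(c'))$ vanishes in degree zero.*

*Proof.* Expand the module in powers of $q$ and $p$. The part of order $j$ in $q$ replaces $S_\beta$ by $S_\beta\otimes\operatorname{Sym}^jS$, and lowers degrees by $3j$. Every constituent $S_\gamma$ of this product has $F(\gamma)\ge F(\beta)-3j$, since $f$ is 3-Lipschitz. The variables $p$ only lower degrees further. By Lemma 4.4, the local cohomology of $\operatorname{Hom}(S_\alpha,S_\beta)$ therefore lives in degrees at most $-F(\alpha)-F(\beta)<c'-c$. ∎

Let $\mathcal A^H_+$ be the sheaf of algebras on $Z_+$ defined by $A_H(N)[p]$.

**Lemma 4.6.** *The sum of the bundles in $\mathcal P$ is a tilting generator of $\operatorname{Perf}(\mathcal A^H_+)$.*

*Proof.* Lemma 4.5 shows that there are no higher Ext groups. We must show that $\mathcal P$ generates every $S_\alpha(c)$ of height at most $H$ over $\{\xi\ne0\}$. It is enough to do this without $q$ and $p$, and then pull back.

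In that setting $\mathcal P$ is an exceptional collection, so we need only show that an object $\mathcal F$ in its right orthogonal is zero. Consider
$$K=\bigoplus_{\operatorname{ht}\alpha\le H,\ c<0}\operatorname{RHom}(S_\alpha(c),\mathcal F).$$
This is a bounded complex of finitely generated $A_H(V)$-modules with sheafification $\mathcal F$. Up to a shift, $R\Gamma_{\mathfrak m}K$ is the corresponding sum over $c\ge0$. So orthogonality tells us two things:

* the cohomology of $K$ lies in positions $(\alpha,c)$ with $c<-F(\alpha)$;
* the cohomology of $R\Gamma_{\mathfrak m}K$ lies in positions with $c\ge F(\alpha)$.

Suppose $K\neq0$, and take its minimal projective resolution, which is finite by Corollary 2.2. Let $e$ be the minimum of $c'+F(\beta)$ over its summands $S_\beta(c')$. A summand with the largest twist survives in cohomology, so $e<0$.

Choose a summand $S_\beta(c')$ attaining $e$. We evaluate $R\Gamma_{\mathfrak m}K$ in position $\alpha=\beta^*$, $c=e+F(\alpha)$. A summand $S_\gamma(c'')$ contributes the part of $R\Gamma_{\mathfrak m}M_k(\alpha,\gamma)$ of degree
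$$c''-c\ \ge\ -F(\gamma)-F(\alpha).$$
By Lemma 4.4 this is non-zero if and only if $(\gamma,c'')=(\beta,c')$. Filter the resolution by twist; by minimality the graded pieces have zero differential. It follows that $R\Gamma_{\mathfrak m}K$ is non-zero in position $(\alpha,c)$. But $c<F(\alpha)$, a contradiction. ∎

**Lemma 4.7.** *The functor $\mathcal W\to\operatorname{Perf}(\mathcal A_+)$ is an equivalence.*

*Proof.* The functor $\operatorname{Hom}(G_h,-)$ commutes with localization, and takes the bundles of height at most $h$ to generators of $\operatorname{Perf}(\mathcal A_+)$. So the image of $\mathcal W$ generates, by Lemma 4.6.

For full faithfulness, we claim that if $c<F(\alpha)$ then $\operatorname{Hom}(G_h,S_\alpha(c))$ is built from projective modules $S_\gamma(c'')$ with $\operatorname{ht}\gamma\le h$ and $c''<F(\gamma)$. Given this, Lemma 4.5 shows that $R\Gamma_{(\xi)}\operatorname{RHom}$ between any two generators of $\mathcal W$ vanishes in degree zero, as required.

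To prove the claim, we follow the induction in Corollary 2.2. If $a=\operatorname{ht}\alpha>h$, then one step replaces the entry $a$ and the twist $c$ by
$$|a-j-\epsilon|\quad\text{and}\quad c-j+3\epsilon,$$
where $0\le j\le n$, $\epsilon\in\{0,1\}$ and $(j,\epsilon)\ne(0,0)$. Here $\epsilon$ records whether the Koszul term involves $q$. The new entry is at most $a-1$, and $a-1\ge n/3$, so $F$ increases by at least 3. The twist increases by at most 3. Hence the inequality $c<F$ is preserved. ∎

**Lemma 4.8.** *The functor $\mathcal W\to\operatorname{Perf}(\mathcal A_-)$ is fully faithful.*

*Proof.* We use bigraded local duality [HR]; compare its use for flips in [Ye]. Let $\Pi=\mathbb C[\xi,m,p]$ be the polynomial ring. For a perfect graded complex $M$ we have
$$(R\Gamma_{(\xi)}M)^*\cong R\Gamma_{(m,p)}\operatorname{RHom}_\Pi(M,\omega_\Pi)[\dim\Pi],$$
where $*$ is the graded dual. This is immediate for $M=\Pi$, and follows in general by taking a free resolution.

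Apply it to $M=\operatorname{RHom}_{A[p]}(\mathcal F,\mathcal G)$, where $\mathcal F,\mathcal G\in\mathcal W$. By (F2) and (4.1), the complex $\operatorname{RHom}_\Pi(M,\omega_\Pi)$ is a shift of $\operatorname{RHom}_{A[p]}(\mathcal G,\mathcal F)$, with no change of degree. The left-hand side vanishes in degree zero by Lemma 4.7, so the right-hand side does too. ∎

**Lemma 4.9.** *The functor $\mathcal W\to\operatorname{Perf}(\mathcal A_-)$ is essentially surjective.*

*Proof.* We have an embedding $\Phi\colon\operatorname{Perf}(\mathcal A_+)\to\operatorname{Perf}(\mathcal A_-)$, with a right adjoint $\Phi^R$ on the unbounded derived categories. Let $\mathcal G$ be one of the projective generators $S_\alpha(c)$ of the target.

The morphisms from any perfect complex to $\Phi^R\mathcal G$ form a bounded coherent complex over $\Lambda_0$. Since $Z_+$ is projective over $\Lambda_0$, this implies that $\Phi^R\mathcal G$ is bounded and coherent [BNP]. It is therefore perfect over $\mathcal A_+$.

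The cone $\mathcal C$ of $\Phi\Phi^R\mathcal G\to\mathcal G$ is right orthogonal to $\mathcal W$. By (F2) and Grothendieck duality on $Z_-$, whose canonical bundle is trivial, it is also left orthogonal to $\mathcal W$. So the triangle splits, and $\mathcal C$ is a summand of the torsion-free sheaf $\mathcal G$.

Over a dense open subset of $\operatorname{Spec}\Lambda_0$, both $Z_+$ and $Z_-$ map isomorphically, and $\mathcal W$ generates there by Lemma 4.7. Thus $\mathcal C$ is generically zero, and so it is zero. ∎

This proves Proposition 4.1.

### 4.3. Restoring the superpotential

The two restriction functors are linear over $\Lambda_0$, which contains $W_0$. So §2.2(3) and (3.1) give our first equivalence.

**Corollary 4.10.** $\mathcal T|_{z\ne0}\cong\mathcal T|_{y\ne0}$.

We can also finish the discussion begun in Section 3.

**Proposition 4.11.** *$\widetilde D(X)$ is a crepant categorical resolution of $X$.*

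*Proof.* After Proposition 3.1, it remains to check smoothness, properness and the Serre functor.

Let $B$ be the endomorphism algebra of the tilting generator in Lemma 4.6. It is finite over $\Lambda_0$, and has finite global dimension because $\mathcal A_+^H$ does. The inclusion
$$\operatorname{Perf}(\mathcal A_+)\subset\operatorname{Perf}(\mathcal A_+^H)\cong\operatorname{Perf}(B)$$
has the right adjoint $\operatorname{Hom}(G_h,-)$. By §2.2(3), $\widetilde D(X)$ is a semiorthogonal component of $\mathrm{MF}(B,W_0)$. So it suffices to show that the latter is smooth and proper, for which we argue as in [Dy].

The ring $\Lambda_0$ is generated by products of a coordinate of $\xi$ with a coordinate of $(p,m)$. By Lemma 3.2, its intersection $J$ with the Jacobian ideal has finite colength. By averaging, each element of $J$ is a derivative of $W_0$ along an invariant vector field, so it acts as zero. This gives properness.

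It also makes the identity functor a summand of the tensor product with the Koszul complex on homogeneous generators of $J$. The corresponding complex of $B$-bimodules has finite-dimensional cohomology, so it is built from simple bimodules. Each of these is an external product of two simple modules, which define matrix factorizations. Thus the diagonal is perfect, and the category is smooth.

Finally, the sheaf of morphisms between two matrix factorizations is a complex of maximal Cohen–Macaulay sheaves on $Z_+$. Its dual is the sheaf of morphisms in the other direction, and its cohomology has proper support by Lemma 3.2. The canonical bundle of $Z_+$ is trivial up to a power of $\kappa$, which acts by a shift. So the Serre functor is a shift. Testing on a point of $X^\circ$ shows that it is $[\dim X]$. ∎

## 5. The dual side

### 5.1. Hori duality

Recall that $\chi'$ is the similitude character of the dual model. We identify $T$ with $T'$ by setting $\kappa'=\kappa$ and $\chi\chi'=\kappa^{-1}$. Then
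$$N'=V^\vee\oplus\chi'^2\kappa=N^\vee,$$
and $\dim N=2k+2k'+1$. This is the setting of the following result.

**Theorem 5.1** ([RS, Theorem 1.1 and §3]). *There is an equivalence*
$$D^b(A)\cong\mathrm{MF}\big(A'[\mu],\langle\mu,\mu'\rangle\big),$$
*where on the right $\mu$ is a free variable in $\wedge^2N$. It is given by a kernel relative to $\wedge^2N$. This kernel is the pull-back of the Knörrer generator for the quadratic space $S^\vee\otimes S'^\vee$ along the contraction map*
$$\operatorname{Hom}(S,N)\times\operatorname{Hom}(S',N^\vee)\to S^\vee\otimes S'^\vee .$$

The contraction map is $\mathrm{GL}(N)$-invariant, and the Knörrer generator is equivariant for the similitude groups [RS, §4]. So the kernel is equivariant for $\Gamma\times_T\Gamma'$. The unit and counit can be tested after forgetting the extra grading, so the theorem also holds for $T$-graded categories.

**Proposition 5.2.** $\mathcal T|_{y\ne0}\cong\mathcal T'|_{z'\ne0}$.

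*Proof.* The function $W$ depends only on $\mu$, $\varphi$ and $y$. Hence the same kernel defines a $\mathbb C[\varphi,y]$-linear functor
$$\mathcal T\longrightarrow\mathrm{MF}\big(A'[\mu,\varphi,y],\;W+\langle\mu,\mu'\rangle\big)\tag{5.1}$$
with a right adjoint. Both functors commute with restriction to $\varphi=y=0$, where $W$ vanishes. So by Theorem 5.1, the cones of the unit and counit vanish after this restriction.

Adding four times the $\kappa$-weight to the degree gives a grading in which every variable of both models is positive. We may therefore take these cones to be minimal, meaning that their differentials vanish at the origin. A minimal factorization stays minimal under restriction, and is contractible only if its terms are zero. It follows that (5.1) is an equivalence.

On the right of (5.1), both $z=(\xi,\varphi)$ and $m$ are free variables. Put $\varphi'=m$ and $z'=(\xi',\varphi')\in E^\vee$. After rescaling $x'$ and $q'$ to fix signs, the superpotential is
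$$W-\langle\xi,\xi'\rangle+\langle m,m'\rangle=\langle y-z',z\rangle+\langle\varphi',m'\rangle.$$
Its derivative in $z$ is $y-z'$. So $y$ acts nilpotently on an object if and only if $z'$ does.

Write $z=y'+u$, where $y'\in L^\perp$ and $u$ lies in a fixed complement, which is dual to $L$. The superpotential becomes
$$-W'+\langle y-z',u\rangle .$$
After translating $y$, the last term is a non-degenerate pairing between $y$ and $u$, and §2.2(5) removes it. The variables $\varphi'$ and $y'$ have weights $\chi\kappa=\chi'^{-1}$ and $\chi^{-1}=\chi'\kappa$, as the dual model requires. The sign of $W'$ is absorbed by the torus action. So the right-hand side of (5.1) is $\mathcal T'$, and passing to quotients gives the result. ∎

### 5.2. Proofs of the main results

*Proof of Theorem 1.2.* Proposition 4.11 applies to both $X$ and $Y$. The equivalence is the composition of Corollary 4.10 and Proposition 5.2. ∎

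*Proof of Corollary 1.3.* Let $k=1$, and let $U$ be the tautological bundle on $\mathrm{Gr}(2,V)$. On $L^\perp$ the covector $\varphi$ is a linear function of $\xi$. So $X=X^\circ$ is the zero locus of a general section of the ample bundle
$$U^\vee(1)\oplus\mathcal O(1)^{n-3}.$$
By adjunction and Sommese's Lefschetz theorem, for $n=8$ it is a connected Calabi–Yau fivefold with Picard group generated by $\mathcal O(1)$. Its degree is
$$\deg\mathrm{Gr}(2,7)+2\deg\mathrm{Gr}(2,8)=42+264=306.$$

The variety $\Sigma_3(V^\vee)$ consists of pairs $[\omega,v]$ with $\omega$ degenerate and $v\in\ker\omega$. Where $v\ne0$, its cone is a vector bundle over $V\setminus0$. Where $\omega$ has rank 6, its cone is a vector bundle over the smooth locus of the Pfaffian hypersurface. What remains is the locus where $v=0$ and $\operatorname{rank}\omega\le4$. This has codimension $8+6$ in $\mathbb P(E^\vee)$, so it misses $\mathbb P(L)=\mathbb P^{12}$. Hence $Y$ is smooth.

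Theorem 1.2 now gives an embedding
$$D^b(Y)\hookrightarrow\widetilde D(Y)\cong D^b(X).$$
A connected Calabi–Yau manifold has no proper non-zero admissible subcategory [Br], so this is an equivalence. In particular $Y$ is Calabi–Yau.

To find its degree, let $Q$ be the quotient bundle on $\mathbb P(V)$. The variety $\Sigma_3(V^\vee)$ is resolved by the projectivization of the subbundle $\wedge^2Q^\vee\oplus\mathcal O(-1)\subset E^\vee\otimes\mathcal O$, whose cokernel is $Q^\vee(1)\oplus Q$. So $\deg Y$ is the coefficient of $s^7$ in
$$\frac{(1+s)^8}{(1+2s)(1-s)},$$
which is 85.

Since $X$ has Picard rank one, any Calabi–Yau manifold birational to it is isomorphic to it. But $X$ has no ample divisor of degree 85. ∎

**Remark 5.3.** It is natural to expect that $\Sigma_k(V)$ and $\Sigma_{k'}(V^\vee)$ have homologically projectively dual categorical resolutions. We have not constructed the necessary Lefschetz decompositions, and our results concern only their Calabi–Yau linear sections.
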